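\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}[section]
\newtheorem{teo}[defn]{Theorem}
\newtheorem{eje}[defn]{Example}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{obs}[defn]{Remark}
\newtheorem{pro}[defn]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Leib}{\mathrm{Leib}}
\newcommand{\Kill}{\mathrm{Kill}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\dem}{\noindent{\it Proof. }}
\newcommand{\parte}[1]{\vspace{4mm}\begin{center}{\bf\large #1}\end{center}}
\newcommand{\sub}[1]{\medskip\noindent{\sc #1}}

\begin{document}

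\title{Leibnizian spacetimes with an arbitrary clock:\\ all the dimensions of the symmetry algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A Leibnizian structure on an $(n+1)$-manifold is a nowhere vanishing 1-form $\Omega$ with a Riemannian metric on its kernel. For exact $\Omega$, Bernal and S\'anchez showed that its infinitesimal automorphisms form a Lie algebra of dimension $0$, $1$ or $\infty$. We determine the possible dimensions with no condition on $d\Omega$, for every $n$, in three settings.

Analytic: the finite dimensions of the algebra of analytic symmetries form an explicit set $\DD(n)$, built from triangular numbers, with maximum $1+n(n+1)/2$. Infinite dimension is characterized. For spacetimes of dimension four the values are exactly $0,1,2,3,4,5,7,\infty$.

Smooth, with a dense set of points joined by spacelike curves: the dimension is finite, and its values are again exactly those in $\DD(n)$.

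Smooth, unrestricted: every dimension occurs, but the bound $1+n(n+1)/2$ still holds along each class of spatially connected points.
\end{abstract}

\section{Introduction}

The geometry of non-relativistic spacetime rests on a {\em Leibnizian} (or Galilei) structure: a nowhere vanishing 1-form $\Omega$, the clock, and a Riemannian metric $h$ on $H=\ker\Omega$, the space. K\"unzle \cite{Ku} observed that this $G$-structure is of infinite type, and its symmetries in the flat case form the infinite-dimensional Coriolis algebra \cite{Du}. Bernal and S\'anchez \cite{BS} asked which dimensions the Lie algebra $\Leib(M)$ of infinitesimal automorphisms can have. Their answer \cite[Section 3.C]{BS} is $0$, $1$ or $\infty$, under the assumption that $\Omega=dT$ for a global absolute time $T$. Since then non-closed clocks have become common, and one distinguishes the cases $d\Omega=0$, $\Omega\wedge d\Omega=0$ and $\Omega\wedge d\Omega\neq0$; see \cite{CHOR}, \cite{BM}, \cite{Fi}. The purpose of this article is to answer the question for all clocks.

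\smallskip

\noindent Put $\tau_j=j(j+1)/2$ and
\[
\PP(n)=\{\tau_{n_1}+\dots+\tau_{n_s}\;:\; s\geq0,\ n_i\geq1,\ n_1+\dots+n_s\leq n\},
\]
with $\PP(n)=\emptyset$ for $n<0$. Define
\begin{equation}\label{eD}
\DD(n)=\PP(n-1)\;\cup\;\big(1+\PP(n)\big)\;\cup\;\big(9+\PP(n-4)\big).
\end{equation}
Our main result (Theorem \ref{tmain}, see also Table 1) is the following: {\em in spacetime dimension $n+1$, the analytic symmetry algebras of analytic Leibnizian structures have exactly the dimensions in $\DD(n)\cup\{\infty\}$; and the symmetry algebras of smooth structures in which spacelike curves from some point reach a dense set have exactly the dimensions in $\DD(n)$.} Some hypothesis of this kind is necessary, because general smooth structures realize every dimension (Example \ref{ebump}).

The role of absolute time is played in general by {\em first integrals}, the functions which are constant along spacelike curves. If a non-constant one exists, the alternative $0,1,\infty$ survives in the analytic setting, although the clock need not be closed. The reason is formula (\ref{eKphi}), which produces infinitely many symmetries from two non-commuting ones. If none exists, the dimension is finite, and the task is to find the exact list. The delicate step there is Proposition \ref{phidden}: certain spatial symmetries force an additional symmetry in time. It explains, for instance, why a four-dimensional spacetime in our two main settings can have seven independent symmetries but not six.

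\smallskip

\noindent Let us compare with earlier work. When $H$ is bracket generating, $(H,h)$ is a sub-Riemannian structure, and upper bounds for the dimension of its isometry group are known. See Hladky \cite{Hl} and Capogna and Le Donne \cite{CL} for equiregular structures, and the recent preprint \cite{Full} for the general case. Grochowski and Kry\'nski \cite{GK} obtained the sharp bound for contact distributions. The idea of extending $h$ canonically to a Riemannian metric, used in Section \ref{stw}, comes from this literature. Those results give bounds, not the set of values, and they do not apply when $H$ has integral hypersurfaces. On the Riemannian side, the pattern of triangular numbers, with exceptions in dimensions $4$, $6$ and $10$, was discovered by Mann \cite{Ma} for compact transformation groups; see also Ihrig \cite{Ih}. Lemma \ref{lmann} is a version of Mann's result adapted to our needs, and we prove it for completeness. As far as we know, the set of dimensions had not been determined beyond exact clocks.

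\smallskip

\noindent The article has three parts. The first contains a unique continuation property and the case with first integrals. The second bounds the symmetries when there are no first integrals. The third turns these bounds into the list (\ref{eD}) and constructs a spacetime for each value.

\parte{I. GENERAL CLOCKS}

\section{Leibnizian vector fields}

\sub{A. Setup.} Throughout, $(M,\Omega,h)$ is a Leibnizian spacetime, with $M$ connected and of dimension $n+1\geq2$. Vectors in $H=\ker\Omega$ are {\em spacelike}, and a {\em field of observers} is a vector field $Z$ with $\Omega(Z)=1$. A vector field $K$ is {\em Leibnizian} if $\LL_K\Omega=0$ and $\LL_Kh=0$. Putting $w_K=\Omega(K)$, the first condition reads
\begin{equation}\label{ew}
dw_K=-i_Kd\Omega .
\end{equation}
We write $\Leib(M)$ for the Lie algebra of these fields and, when the structure is real analytic, $\Leib^\omega(M)$ for the subalgebra of the analytic ones. For either algebra $\g$, we put $\g_0=\{K\in\g: w_K\equiv0\}$. The Killing algebra of a Riemannian manifold $N$ is denoted by $\Kill(N)$.

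The {\em twist} is the 2-form $\sigma=d\Omega|_H$. The spacetime is {\em twistless} if $\sigma\equiv0$. Then $H$ is tangent to a foliation, and the {\em acceleration} $a(V)=d\Omega(V,Z)$, $V\in H$, does not depend on the field of observers $Z$. If $\Omega=e^udt$ then $a=du|_H$. By (\ref{ew}),
\begin{equation}\label{ewa}
V(w_K)=a(V)\,w_K,\qquad V\in H .
\end{equation}
Hence $w_K$ vanishes on a whole leaf as soon as it vanishes at one of its points. In that case $K$ restricts to a Killing field of the leaf.

\begin{defn}
Two points are in the same {\em spatial class} if they are joined by a finite chain of integral curves of spacelike vector fields. The spacetime is {\em spatially transitive} if some class is dense. A {\em first integral} is a function $\varphi$ with $d\varphi|_H=0$.
\end{defn}

In the twistless case the classes are the leaves. Notice also that $\sigma=0$ wherever a first integral has non-zero differential.

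\sub{B. Propagation of zeros.} A Leibnizian field may have compact support in time. In space, however, it behaves like a Killing field.

\begin{lem}\label{lsupp}
The support of any $K\in\Leib(M)$ is a union of spatial classes. In particular, in a spatially transitive spacetime, a Leibnizian field which vanishes on a non-empty open set is zero.
\end{lem}

\dem On $T^*M$ consider the functions $E(\lambda)=\frac12\big|\lambda|_H\big|^2$ and $P(\lambda)=\lambda(K)$. The flow of $K$ preserves $E$, so $P$ is constant along the Hamiltonian flow $\Phi_s$ of $E$. As $\Phi_s$ is a local diffeomorphism, $P$ vanishes near $\lambda$ if and only if it vanishes near $\Phi_s(\lambda)$. As $P$ is linear on the fibres, it vanishes near $\lambda$ if and only if $K$ vanishes near the base point of $\lambda$. Thus the projection of a Hamiltonian trajectory lies either in $C=\mathrm{supp}\,K$ or in its complement.

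The initial velocity of such a projection is the $h$-dual of $\lambda|_H$, which is an arbitrary spacelike vector. So, for each $p\in C$ and $v\in H_p$, some smooth curve in $C$ has velocity $v$ at $p$. By the Nagumo--Brezis theorem \cite{Br}, a closed set to which a vector field is tangent in this sense is invariant under its flow. Hence $C$ is invariant under all the spacelike flows. For the last assertion, the dense class is not contained in $C$, so it is disjoint from $C$, and $K=0$ by continuity. $\square$

\sub{C. Algebras of Killing fields.} Put
\[
\SSS(n)=\{r+\dim\hh\;:\;0\leq r\leq n,\ \hh\subset\so(r)\hbox{ a subalgebra}\}.
\]
The maximum of $\SSS(n)$ is $\tau_n$. The following fact is classical.

\begin{lem}\label{lkill}
Let $\kk$ be a Lie algebra of Killing fields on a connected Riemannian manifold, and let $p$ be a point where $\kk(p)=\{K_p:K\in\kk\}$ has its maximal dimension $r$. Then the isotropy algebra $\hh=\{K\in\kk:K_p=0\}$ acts faithfully on $\kk(p)$. Thus $\dim\kk=r+\dim\hh\in\SSS(r)$.
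\end{lem}

\dem A field $K\in\hh$ is determined by the skew-adjoint map $(\nabla K)_p$. Near $p$ we can write $K=\sum_{i=1}^rf_iK_i$, with $K_i\in\kk$ and $f_i(p)=0$. So $(\nabla K)_p$ takes values in $\kk(p)$ and, being skew-adjoint, it vanishes on $\kk(p)^\perp$. $\square$

\section{Spacetimes with first integrals}

\sub{A. New symmetries from old ones.} If $K$ is Leibnizian and $\varphi$ is a first integral, then $K(\varphi)$ is a first integral too, because $[K,V]$ is spacelike for spacelike $V$.

\begin{lem}\label{lnew}
Let $\varphi$ be a first integral of a twistless spacetime.
\begin{enumerate}
\item If $K$ is Leibnizian and spacelike, then so is $\varphi K$.
\item If $K_1,K_2$ are Leibnizian, then so is
\begin{equation}\label{eKphi}
K_\varphi=\varphi\,[K_1,K_2]+K_1(\varphi)\,K_2-K_2(\varphi)\,K_1 .
\end{equation}
Moreover, with $w_i=\Omega(K_i)$ and $W=\Omega([K_1,K_2])$,
\begin{equation}\label{eW}
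\Omega(K_\varphi)=\varphi\,W,\qquad w_1dw_2-w_2dw_1=W\,\Omega .
\end{equation}
\end{enumerate}
\end{lem}

\dem Let $X=\sum f_iX_i$, with $X_i$ Leibnizian and $f_i$ first integrals. Then $\LL_X\Omega=\sum\Omega(X_i)\,df_i$, and $[X,V]=\sum f_i[X_i,V]$ for spacelike $V$. The second equality gives $\LL_Xh=0$. So $X$ is Leibnizian if and only if $\sum\Omega(X_i)\,df_i=0$. This proves 1.

For 2, write $d\varphi=f\Omega$. Then $K_i(\varphi)=fw_i$, which gives the first identity in (\ref{eW}), and $d(K_i(\varphi))=\LL_{K_i}d\varphi=K_i(f)\,\Omega$. Therefore
\[
\LL_{K_\varphi}\Omega=\big(fW+w_2K_1(f)-w_1K_2(f)\big)\,\Omega .
\]
Since $W=K_1(w_2)=-K_2(w_1)$,
\[
fW=[K_1,K_2](\varphi)=K_1(fw_2)-K_2(fw_1)=w_2K_1(f)-w_1K_2(f)+2fW .
\]
Hence $\LL_{K_\varphi}\Omega=0$. The second identity in (\ref{eW}) follows by contracting $\Omega\wedge d\Omega=0$ with $K_1$ and $K_2$, and using (\ref{ew}). $\square$

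\sub{B. The alternative $0,1,\infty$.} The next result contains the alternative of \cite{BS}, which is the case $\Omega=dT$. It applies to any clock $\Omega=e^udT$.

\begin{teo}\label{tint}
Assume that some first integral $T$ is non-constant on every non-empty open set. Let $\g=\Leib(M)$; if the structure and $T$ are analytic, $\g=\Leib^\omega(M)$ is also allowed. If $\dim\g<\infty$, then $\g_0=0$ and $\g$ is abelian. Moreover, $\dim\g\in\{0,1,\infty\}$ in each of these cases:

(i) $\g=\Leib^\omega(M)$; \quad (ii) $d\Omega=0$; \quad (iii) some $K\in\g$ is nowhere spacelike.
\end{teo}

\dem As $dT\neq0$ on a dense set, the spacetime is twistless. The powers $T^j$ are linearly independent on every non-empty open set. Suppose $\dim\g<\infty$. Applying Lemma \ref{lnew} with $\varphi=T^j$, we obtain $\g_0=0$ and $W\equiv0$ for all $K_1,K_2\in\g$. Thus $[K_1,K_2]\in\g_0=0$.

By (\ref{eW}), $w_2/w_1$ is locally constant where $w_1\neq0$. In case (i), take any $K_1\neq0$, and in case (iii) take $K_1=K$. Then $w_2=cw_1$ on all of $M$ for some constant $c$, so $K_2=cK_1$. In case (ii) each $w_K$ is constant by (\ref{ew}), and the same conclusion follows. $\square$

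\begin{eje}\label{ebump}{\rm
Without (i)--(iii), any dimension $d\geq1$ occurs, for any $n$. Choose a smooth function $\xi(t)\geq0$ on $\R$ with exactly $d-1$ zeros, all of infinite order. On the domain $t,x\in\R$, $y^i\in(i,i+1)$, $2\leq i\leq n$, put
\[
\Omega=e^udt,\quad u=x+\sum_i\frac{(y^i)^3}6,\qquad h=A^2dx^2+\sum_i(dy^i)^2,\quad A=1+\xi(t)e^x .
\]
The leafwise Hessian of $u$ is the covariant derivative of $a$, so its eigenvalues are preserved by all the symmetries. They are $-A^{-3}\partial_xA\leq0$ and the $y^i$. Hence a Leibnizian field satisfies $K(y^i)=0$. Now $\LL_K\Omega=0$ means that $K=\eta(t)\partial_t-\eta'(t)\partial_x$, and $\LL_Kh=0$ means that $K(A)=0$, that is, $\eta\xi'=\eta'\xi$. So $\eta$ is a constant multiple of $\xi$ on each of the $d$ components of $\{\xi>0\}$. Every choice of the constants gives a smooth $\eta$, and $\dim\Leib(M)=d$.}
\end{eje}

\parte{II. SPACETIMES WITHOUT FIRST INTEGRALS}

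In this part we work in one of the following two settings.
\begin{itemize}
\item[(S)] The spacetime is smooth and spatially transitive, and $\g=\Leib(M)$.
\item[(A)] The spacetime is analytic, its analytic first integrals are constant, and $\g=\Leib^\omega(M)$.
\end{itemize}
The word {\em regular} will mean smooth in (S) and analytic in (A). In both settings, regular first integrals are constant, and an element of $\g$ which vanishes on a non-empty open set is zero (Lemma \ref{lsupp}). Our goal is to prove that
\begin{equation}\label{egoal}
\dim\g\in\SSS(n-1)\cup\big(1+\SSS(n)\big).
\end{equation}

\section{Clocks with twist}\label{stw}

\sub{A. Canonical observers.} Let $U$ be the open set where $\sigma\neq0$. No assumption is made on the rank of $\sigma$.

\begin{lem}\label{lZ}
There is a field of observers $Z$ on $U$ which commutes with all the Leibnizian fields. Consequently, these fields are Killing for the Riemannian metric on $U$ which extends $h$ and makes $Z$ a unit normal to $H$.
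\end{lem}

\dem Let $h^{\mu\nu}$ be the semidefinite metric induced by $h$ on $T^*M$. Let $\varrho$ be the density which equals $1$ on each basis formed by a vector with $\Omega=1$ and an orthonormal basis of $H$. Define a bivector and its divergence by
\[
\pi^{\mu\nu}=h^{\mu\alpha}h^{\nu\beta}(d\Omega)_{\alpha\beta},\qquad Y^\nu=\varrho^{-1}\partial_\mu(\varrho\,\pi^{\nu\mu}).
\]
The vector field $Y$ is preserved by every local automorphism. As $\pi^{\nu\mu}\Omega_\nu=0$,
\[
\Omega(Y)=\pi^{\mu\nu}\partial_\mu\Omega_\nu=\tfrac12\pi^{\mu\nu}(d\Omega)_{\mu\nu}=|\sigma|^2 .
\]
Take $Z=Y/|\sigma|^2$. $\square$

\begin{obs}{\rm
By the Koszul-type theorem of \cite[Section 5]{BS}, there is a unique Galilean connection on $U$ for which $Z$ has no gravitational field, no vorticity, and torsion proportional to $Z$. This connection depends only on $(\Omega,h)$. So, on $U$, every Leibnizian field is Galilean for it.}
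\end{obs}

\sub{B. Dimensions.}

\begin{teo}\label{ttw}
Assume (S) or (A), and that $\sigma$ has rank $2k>0$ at some point. Then (\ref{egoal}) holds, and
\begin{equation}\label{ebound}
\dim\g\leq n+1+k^2+\tfrac12(n-2k)(n-2k-1).
\end{equation}
This bound is attained for all $n$ and $1\leq k\leq n/2$.
\end{teo}

\dem Let $U_0$ be the component of $U$ which contains the given point. By restriction, $\g$ embeds in the Killing algebra of the metric of Lemma \ref{lZ} on $U_0$. The isotropy algebra at the given point fixes $Z$ and preserves $h$ and $\sigma$. So it embeds in $\uu(k)\oplus\so(n-2k)$, and (\ref{ebound}) follows.

Let $r$ be the maximum of $\dim\g(p)$ on $U_0$, and apply Lemma \ref{lkill}. If $r\leq n-1$, then $\dim\g\in\SSS(n-1)$. If $r=n+1$, then $\hh\subset\so(n)$, so $\dim\g\in1+\SSS(n)$. If $r=n$, the spaces $\g(p)$ form an involutive distribution on an open subset of $U_0$. Since $H$ is not involutive there, $\g(p)\neq H_p$ at some point of this subset. Then $\hh$ preserves the hyperplane $\g(p)\cap H_p$ of $\g(p)$. Thus $\hh\subset\so(n-1)$ and $\dim\g\in1+\SSS(n-1)$.

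For sharpness, take $M=\R\times\R^n$, with $h$ the lift of the Euclidean metric and
\[
\Omega=dt+\alpha,\qquad\alpha=\sum_{j=1}^k(x^{2j-1}dx^{2j}-x^{2j}dx^{2j-1}).
\]
There is a single spatial class, by Chow's theorem. The field $\partial_t$ is Leibnizian. Each $X\in(\uu(k)\oplus\so(n-2k))\ltimes\R^n$ preserves $d\alpha$, so $\LL_X\alpha=df$ for a polynomial $f$, and $X-f\partial_t$ is Leibnizian. $\square$

For $n=2k$, the number in (\ref{ebound}) is the contact bound of \cite{GK}.

\section{Twistless clocks}

Assume now $\sigma\equiv0$, and let $\nabla$ be the Levi-Civita connection of the leaves. For each $q\in M$, define two positive semidefinite forms on $\g_0$:
\[
G_q(K,K')=h(K_q,K'_q),\qquad Q_q(K,K')=G_q(K,K')+\langle(\nabla K)_q,(\nabla K')_q\rangle .
\]
They depend regularly on $q$. The kernel of $Q_q$ consists of the fields which vanish on the whole leaf through $q$.

\sub{A. Reduction to one leaf.}

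\begin{lem}\label{lleaf}
Assume (S) or (A). Then $\dim\g/\g_0\leq1$, and there is a leaf $L$ such that the restriction $\g_0\to\Kill(L)$ is injective. In (S), any dense leaf will do.
\end{lem}

\dem In (S), let $L$ be dense and $p\in L$. If $w_K(p)=0$, then $w_K$ vanishes on $L$ by (\ref{ewa}), and hence on $M$. This gives the first assertion, and the second follows by continuity.

In (A), let $E\subset\g$ be a finite-dimensional subspace. Let $B_q$ be an analytic family of symmetric bilinear forms on $E$ whose kernel is constant along each leaf, and let $\rho$ be the maximal rank of $B_q$. We claim that $\ker B_q$ is constant on the dense open set where the rank is $\rho$.

In a foliated box, take an analytic transversal with parameter $t$. For suitable $e_i\in E$, the analytic function $t\mapsto B_te_1\wedge\dots\wedge B_te_\rho\in\Lambda^\rho E^*$ is not identically zero. Dividing it by a power of $t-t_0$ at each zero $t_0$, we see that the image of $B_t$, and hence its kernel, extends analytically from the generic values of $t$ to all of them. These extensions agree on overlapping boxes. So we get an analytic map from $M$ to a Grassmannian of $E$ which is constant on the leaves. The entries of the corresponding orthogonal projectors are analytic first integrals. They are therefore constant, which proves the claim.

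Take first $B_q(K,K')=w_K(q)\,w_{K'}(q)$. The generic kernel has codimension at most one, and by the claim it is contained in $\g_0$. As $E$ is arbitrary, $\dim\g/\g_0\leq1$. Take next $E\subset\g_0$ and $B=Q$. The elements of the generic kernel vanish on a dense set, so $E$ embeds in $\Kill(L)$ for a generic leaf $L$. Hence $\dim E\leq\tau_n$, and we may take $E=\g_0$. $\square$

\sub{B. A forced symmetry in time.} We will use three standard facts. The first two are due to Chevalley \cite[5.1 and 7.9]{Bo}.
\begin{itemize}
\item A linear Lie algebra equal to its derived algebra is the Lie algebra of an algebraic group.
\item An algebraic subgroup of $GL(d,\R)$ is the stabilizer of a line in some rational representation.
\item The invariant polynomials of a real representation of $O(d)$ separate its orbits.
\end{itemize}

\begin{pro}\label{phidden}
Assume (S) or (A), and let $L$ be a leaf as in Lemma \ref{lleaf}, dense in case (S). Suppose that, at some $p\in L$, one has $\g_0(p)=H_p$, and that the isotropy algebra $\hh\subset\g_0$ is semisimple and fixes no non-zero vector of $H_p$. Then $\g$ contains a field of observers.
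\end{pro}

\dem We have $\hh=[\hh,\hh]$ and $\g_0=\hh+[\hh,\g_0]$, so $\g_0=[\g_0,\g_0]$. In particular, $\mathrm{tr}\,\ad X=0$ for all $X\in\g_0$. Fix a basis to identify $\g_0$ with $\R^d$. If $\phi_s$ is the local flow of $X\in\g_0$, then
\begin{equation}\label{eequi}
G_{\phi_s(q)}=(e^{s\,\ad X})^*G_q,\qquad Q_{\phi_s(q)}=(e^{s\,\ad X})^*Q_q .
\end{equation}

{\em Step 1: $Q_q$ is definite and $\g_0(q)=H_q$ for every $q\in M$.} Consider the polynomial $\Delta_q(\lambda)=\det(Q_q+\lambda G_q)$. By (\ref{eequi}), its coefficients are functions of $q$ annihilated by $\g_0$. Wherever $Q_q$ is definite, and in particular on $L$, its degree is $\mathrm{rank}\,G_q=\dim\g_0(q)$.

Let $L'$ be the component of $p$ in the open subset of $L$ where this rank is $n$. Then $\Delta_q$ is constant on $L'$. By continuity it has degree $n$ on the closure of $L'$ in $L$, so $L'=L$. It follows that $\g_0$ spans $H$ on a dense subset of $M$: on $L$ in case (S), and on a dense open set in case (A). Therefore:
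\begin{quote}
$(*)$ every regular function annihilated by $\g_0$ is a first integral, and hence is constant.
\end{quote}
So $\Delta_q=\Delta_p$ for all $q\in M$. Its constant term shows that $Q_q$ is definite, and its degree then shows that $\g_0(q)=H_q$.

\smallskip

{\em Step 2: all the forms $G_q$ lie in one orbit of a group with Lie algebra $\ad\g_0$.} By Chevalley's theorems, there are a rational representation of $GL(d,\R)$ and a line $\R e$ in it whose stabilizer has Lie algebra $\ad\g_0$. This algebra equals its derived algebra, so it annihilates $e$. Hence the stabilizer $\Gamma$ of the vector $e$ also has Lie algebra $\ad\g_0$.

For each $q$, choose $b_q\in GL(d,\R)$ such that $b_q^*Q_q$ is the standard scalar product. The pair
\[
\Psi_q=(b_q^{-1}\cdot e,\ b_q^*G_q)
\]
is well defined up to the action of $O(d)$. If $I$ is an $O(d)$-invariant polynomial, the function $q\mapsto I(\Psi_q)$ is regular, because $b_q$ can be obtained by the Gram--Schmidt process. It is annihilated by $\g_0$: by (\ref{eequi}) we may take $b_{\phi_s(q)}=e^{-s\,\ad X}b_q$, and then $\Psi_{\phi_s(q)}=\Psi_q$. By $(*)$, it is constant.

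Thus all the $\Psi_q$ lie in one $O(d)$-orbit, and for each $q$ we can choose $b_q$ with $\Psi_q=\Psi_p$. Then $\gamma=b_qb_p^{-1}$ belongs to $\Gamma$ and $\gamma^*G_q=G_p$.

\smallskip

{\em Step 3: construction of the observers.} Regard $G$ as a map from $M$ to the space of symmetric forms on $\R^d$. Its image lies in a $\Gamma$-orbit $\mathcal O$. By (\ref{eequi}) and Step 1, $dG_q(H_q)=T_{G_q}\mathcal O$ for all $q$.

If $X\in\g_0$ and $dG_p(X_p)=0$, then $e^{s\,\ad X}$ preserves $G_p$, and hence its kernel $\hh$. So $[\hh,X]\subset\hh$. This means that $X_p$ is fixed by the isotropy, and therefore $X_p=0$. We conclude that $\dim\mathcal O=n$ and that $dG_q$ is injective on $H_q$ for all $q$. On the other hand, $dG$ has rank at most $n$, because the image of $G$ lies in $\mathcal O$. So $\ker dG$ is a regular line field transverse to $H$. Let $Z$ be the field of observers which spans it.

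The flows of $\g_0$ preserve $\Omega$ and, by (\ref{eequi}), also $\ker dG$. Hence $[Z,K]=0$ for all $K\in\g_0$. Then, for $K,K'\in\g_0$,
\[
(\LL_Z\Omega)(Z)=0,\qquad(\LL_Z\Omega)(K)=0,\qquad(\LL_Zh)(K,K')=Z\big(G(K,K')\big)=0 .
\]
Since $\g_0$ spans $H$, the field $Z$ is Leibnizian. $\square$

\sub{C. Dimensions.}

\begin{teo}\label{ttl}
In a twistless spacetime which satisfies (S) or (A), (\ref{egoal}) holds.
\end{teo}

\dem Take $L$ as in Proposition \ref{phidden}, and apply Lemma \ref{lkill} to $\g_0\subset\Kill(L)$. This gives $\dim\g_0=r+\dim\hh\in\SSS(r)$, with $r\leq n$. If $\g\neq\g_0$, then $\dim\g\in1+\SSS(n)$ by Lemma \ref{lleaf}. If $\g=\g_0$ and $r<n$, then $\dim\g\in\SSS(n-1)$.

There remains the case $\g=\g_0$, $r=n$. By Proposition \ref{phidden}, either $\hh$ fixes a non-zero vector or it is not semisimple. In the first case $\hh\subset\so(n-1)$, so $\dim\g-1\in\SSS(n-1)$. In the second, the compact algebra $\hh$ has a non-trivial centre, and hence a subalgebra of codimension one. So $\dim\g-1\in\SSS(n)$. $\square$

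\parte{III. THE LIST OF DIMENSIONS}

\section{Subalgebras of $\so(r)$}

We now show that the set in (\ref{egoal}) is contained in $\DD(n)$. Call {\em ordinary blocks} the pairs (size, value) of the form $(j,\tau_j)$, $j\geq1$, and {\em exceptional blocks} the pairs
\[
(4,8),\qquad(6,14),\qquad(10,35).
\]
These correspond to Mann's three exceptions \cite{Ma}. Let $\PP^+(n)$ be the set of total values of the finite families of blocks with total size at most $n$. Clearly, $\PP^+(r)+\PP^+(s)\subset\PP^+(r+s)$. Let $q(r)$ be the largest integer such that $\{0,1,\dots,q(r)\}\subset\PP^+(r)$.

\begin{lem}\label{lq}
The following lower bounds hold:
\[
\begin{array}{c|cccccccccccccc}
r&0&1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
q(r)\geq&0&1&3&4&8&11&16&18&24&25&32&40&49&53
\end{array}
\]
Moreover, $q(r)\geq3r-4$ for $r\geq4$, and $q(r)\geq r+\lfloor r^2/4\rfloor$ for $r\in\{4,6,8,12\}$ and for $r\geq14$.
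\end{lem}

\dem For $0\leq s<r$,
\begin{equation}\label{erec}
q(s+1)\geq r-s-1\quad\Longrightarrow\quad q(r)\geq\tau_{r-s}+q(s).
\end{equation}
Indeed, for $j\leq r-s-1$ we have $q(r-j)\geq j$. So $\tau_j+\PP^+(r-j)$ contains all the integers from $\tau_j$ to $\tau_{j+1}-1$. Finally, $\tau_{r-s}+\PP^+(s)$ contains those from $\tau_{r-s}$ to $\tau_{r-s}+q(s)$.

The entries for $r\leq2$ are clear. For the others, use (\ref{erec}) with $s=1$ for $3\leq r\leq5$, $s=2$ for $r=6,7$, $s=3$ for $8\leq r\leq12$, and $s=4$ for $r=13$. In three cases further values are added: $8$ for $r=4$; $14,\tau_5,\tau_5+1$ for $r=6$; and $2\tau_4,\tau_6,\dots,\tau_6+3$ for $r=8$. The remaining claims for $r\leq13$ are read from the table.

For $r\geq14$ we argue by induction. Write $r=4s-e$ with $0\leq e\leq3$. Then $s\geq4$, and $s\geq5$ if $e=3$. As $q(s+1)\geq3s-1\geq r-s-1$, (\ref{erec}) gives
\[
q(r)-r-\frac{r^2}4\;\geq\;\tau_{3s-e}+3s-4-r-\frac{r^2}4\;=\;\frac{s^2}2-se+\frac{e^2}4+\frac{s+e}2-4 .
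\]
The last expression increases with $s$. At $(s,e)=(4,0),(4,1),(4,2),(5,3)$ it equals $6$, $11/4$, $0$, $-1/4$. So it is always greater than $-1$, and $q(r)\geq r+\lfloor r^2/4\rfloor\geq3r-4$. $\square$

\medskip

We need one fact from the known list of irreducible modules of simple Lie algebras whose dimension is smaller than that of the algebra \cite{AVE}. If a compact simple proper subalgebra $\hh\subset\so(r)$ is absolutely irreducible and $\dim\hh>r$, then $(\hh,r)$ is one of
\begin{equation}\label{elist}
(\g_2,7),\quad(\mathfrak{spin}(7),8),\quad(\mathfrak{spin}(9),16),\quad(\mathfrak f_4,26),\quad(\mathfrak{sp}(k),2k^2-k-1),\ k\geq3 .
\end{equation}

\begin{lem}\label{lmann}
$\SSS(n)\subset\PP^+(n)$.
\end{lem}

\dem We prove that $d=r+\dim\hh\in\PP^+(r)$ for every $\hh\subset\so(r)$, by induction on $r$. Suppose that $\R^r=V_1\oplus V_2$ is a non-trivial invariant orthogonal splitting. Apply the inductive hypothesis to the image of $\hh$ in $\so(V_1)$ and to the kernel of this action, which embeds in $\so(V_2)$, and add the results. If $\hh=\so(r)$, then $d=\tau_r$. So assume that $\hh$ is irreducible and proper, which forces $r\geq4$.

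{\em (a) $\hh$ is not absolutely irreducible.} Then $r$ is even and $\hh\subset\uu(r/2)$, so $d\leq r+r^2/4$. Lemma \ref{lq} applies unless $r=10$. In that case, $\PP^+(10)$ contains $0,\dots,32$, as well as $34=\tau_7+\tau_3$ and $35$. The value $d=33$ would give a proper subalgebra of $\su(5)$ of codimension at most $2$. This is impossible: since $\su(5)$ is simple, such a subalgebra would act faithfully on its orthogonal complement, and so would embed in $\so(2)$.

{\em (b) $\hh$ is absolutely irreducible but not simple.} Then $\hh$ is semisimple, and $\C^r$ is a tensor product of self-dual irreducible modules of two complementary ideals, with dimensions $2\leq a\leq b$. Each factor carries an invariant non-degenerate symmetric or skew form, so $\dim\hh\leq\tau_a+\tau_b$. The case $a=b=2$ gives $\hh=\so(4)$, which is excluded. Otherwise $\tau_a+\tau_b\leq a^2b^2/4$, and Lemma \ref{lq} applies unless $r=9$ or $10$. In these two cases, $d\leq21\leq q(9)$ and $d\leq28\leq q(10)$, respectively.

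{\em (c) $\hh$ is absolutely irreducible and simple.} If $\dim\hh\leq r$, then $d\leq2r\leq q(r)$. Otherwise use (\ref{elist}). The first two cases give $d=21=\tau_6$ and $d=29=\tau_7+\tau_1$. In the others, $r\geq14$ and $\dim\hh\leq r^2/4$. $\square$

\begin{pro}\label{parit}
$\SSS(n-1)\cup(1+\SSS(n))\subset\DD(n)$.
\end{pro}

\dem By Lemma \ref{lmann}, we may replace $\SSS$ by $\PP^+$. Any two exceptional blocks can be replaced by ordinary blocks with the same total value and a smaller total size:
\[
\begin{array}{lll}
8+8=\tau_5+\tau_1,&8+14=\tau_6+\tau_1,&14+14=\tau_7,\\
8+35=\tau_8+\tau_3+\tau_1,&14+35=\tau_9+\tau_2+\tau_1,&35+35=\tau_{11}+\tau_2+\tau_1 .
\end{array}
\]
So it suffices to consider families with exactly one exceptional block. For an element of $\PP^+(n-1)$, the identities
\[
8=1+\tau_3+\tau_1,\qquad14=1+\tau_4+\tau_2,\qquad35=1+\tau_7+\tau_3
\]
show that it lies in $1+\PP(n-1)$. For an element of $1+\PP^+(n)$, the block $(4,8)$ gives an element of $9+\PP(n-4)$. The other two blocks give elements of $\PP(n-1)$, because $1+14=\tau_5$ and $1+35=\tau_8$. $\square$

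\section{Realization of the dimensions}

We give two constructions. Both are analytic and twistless, and all their leaves are dense, so both (S) and (A) hold. The angular coordinates below are taken modulo $2\pi$.

\sub{A. Compact models.}

\begin{pro}\label{ptorus}
Let $N$ be a compact connected analytic Riemannian manifold (possibly a point) of dimension $n-k$, with $k\geq1$, and let $\epsilon\in\{0,1\}$. There is an analytic Leibnizian structure on $M=\mathbb T^{k+1}\times N$, with dense leaves, such that $\Leib(M)=\Leib^\omega(M)$ has dimension $\dim\Kill(N)+1-\epsilon$.
\end{pro}

\dem Let $(y,x^1,\dots,x^k)$ be angular coordinates on the torus, and let $t=y+\sqrt2\,x^1$, a locally defined function. Put
\[
\Omega=e^udt,\qquad h=\sum_i(dx^i)^2+g_N .
\]
Here $u$ is a trigonometric polynomial on the torus, independent of $y$ if $\epsilon=0$, whose 3-jet at the origin is that of
\[
(1+\epsilon t)\,x^1+\sum_{i=1}^k\Big(\frac i2(x^i)^2+\frac16(x^i)^3\Big).
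\]
All the leaves are dense. The fields in $\Kill(N)$ are Leibnizian and analytic, and so is $\partial_y$ if $\epsilon=0$. Let us see that there are no others.

Let $K\in\Leib(M)$. It annihilates $|a|^2$ and the eigenvalues of the leafwise Hessian of $u$. Near the origin of the torus, this Hessian has simple eigenvalues $\mu_1,\dots,\mu_k$, with $\mu_i$ close to $i$, and its other eigenvalues are zero. At the origin,
\[
d\mu_i=dx^i,\qquad d|a|^2=2\epsilon\,dt+2\,dx^1 .
\]
If $\epsilon=1$, it follows that $K$ is tangent to the factor $N$ over a neighbourhood of the origin. Then $w_K\equiv0$, by (\ref{ewa}) and density. If $\epsilon=0$, Lemma \ref{lleaf} allows us to subtract a multiple of $\partial_y$ so that $w_K\equiv0$, and $K$ is again tangent to $N$ over such a neighbourhood.

There, in the coordinates $(t,x)$, the equation $\LL_Kh=0$ says that $K$ is Killing on each copy of $N$ and independent of $x$. So $K$ agrees with some $X\in\Kill(N)$ on an open subset of a leaf. Then $K=X$ on the whole leaf and, by density, on $M$. $\square$

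\sub{B. Models with a clock defect.} To let the spatial symmetries act in all $n$ directions, we remove a submanifold of codimension two around which clocks cannot be synchronized. We will use Nomizu's theorem \cite{No}: on a simply connected analytic Riemannian manifold, a Killing field defined on a connected open subset has a unique global extension.

\begin{pro}\label{pdefect}
Let $N$ be a connected analytic Riemannian manifold of dimension $n\geq2$. Let $F:N\to\C$ be a real analytic function which attains $0$ as a regular value, and put $N'=N\setminus F^{-1}(0)$. On $M=S^1\times N'$, with angular coordinate $y$, let $h$ be the lift of $g_N$ and
\[
\Omega=dy+\alpha,\qquad\alpha=\sqrt2\;\mathrm{Im}(dF/F).
\]
Then all the leaves are dense, and $\Leib(M)=\Leib^\omega(M)$ has dimension $1+\dim\Kill(N)$.
\end{pro}

\dem The form $\Omega$ is closed, so each $w_K$ is constant. The field $\partial_y$ is Leibnizian and analytic, and so is the spacelike lift $X-\alpha(X)\partial_y$ of each $X\in\Kill(N)$. Each leaf is a covering of $N'$. The monodromy along a small loop around $F^{-1}(0)$ is an irrational rotation of $S^1$, so the leaves are dense. For the same reason, the leaves of $S^1\times B'$ are dense in it, where $B'=B\cap N'$ and $B$ is a small coordinate ball centred at a point of $F^{-1}(0)$.

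Let $K$ be Leibnizian with $w_K=0$. For $q\in S^1\times B'$, the germ of $K$ along the leaf through $q$ projects to a germ of Killing field. By Nomizu's theorem it extends to some $\kappa(q)\in\Kill(B)$. The map $\kappa$ is continuous and constant along the leaves, so it is constant. Thus, over $B'$, $K$ is the lift of a Killing field of $B$.

In particular, the Leibnizian field $[\partial_y,K]$ vanishes on an open set, and hence everywhere by Lemma \ref{lsupp}. So $K$ is the lift of a Killing field of $N'$. As the centre of $B$ was an arbitrary point of $F^{-1}(0)$, this field extends to $N$. $\square$

\sub{C. Main Result.}

\begin{teo}\label{tmain}
Let $n\geq1$, let $\DD(n)$ be given by (\ref{eD}), and consider Leibnizian spacetimes of dimension $n+1$.
\begin{enumerate}
\item For smooth spatially transitive spacetimes, the set of values of $\dim\Leib(M)$ is exactly $\DD(n)$.
\item For analytic spacetimes, the set of values of $\dim\Leib^\omega(M)$ is exactly $\DD(n)\cup\{\infty\}$. The dimension is infinite if and only if there is a non-constant analytic first integral and $\Leib^\omega(M)$ contains either a non-zero spacelike field or two linearly independent fields.
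\item For arbitrary smooth spacetimes, $\dim\Leib(M)$ takes every value in $\{0,1,2,\dots\}\cup\{\infty\}$. However, for each spatial class $O$, the restrictions $K|_O$, $K\in\Leib(M)$, form a vector space of dimension at most $1+n(n+1)/2$, and this bound is sharp.
\end{enumerate}
\end{teo}

\dem {\em Necessity in 1 and 2.} Under (S) or (A), Theorems \ref{ttw} and \ref{ttl} give (\ref{egoal}), and Proposition \ref{parit} gives $\dim\g\in\DD(n)$. If an analytic spacetime does not satisfy (A), it has a non-constant analytic first integral, and Theorem \ref{tint}(i) applies. This proves the criterion for infinite dimension. It also shows that the only finite values in that case are $0$ and $1$, which belong to $\DD(n)$.

\smallskip

{\em Realization in 1 and 2.} The Killing algebra of a product of compact Riemannian manifolds is the sum of those of the factors. The round sphere $S^j$ contributes $\tau_j$, and $\C P^2$, with the Fubini--Study metric, contributes $8$. So each element of $\PP(n)$ equals $\dim\Kill(N)$ for a product $N$ of spheres with $\dim N\leq n$. Each element of $8+\PP(n-4)$ is obtained in the same way, with one factor $\C P^2$.

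If $\dim N\leq n-1$, Proposition \ref{ptorus} realizes both $\dim\Kill(N)$ and $1+\dim\Kill(N)$. If $\dim N=n\geq2$, Proposition \ref{pdefect} realizes $1+\dim\Kill(N)$. A suitable $F$ is obtained by embedding $N$ analytically in a Euclidean space and restricting an affine map, chosen by Sard's theorem.

The only value not yet covered is $2\in\DD(1)$. It is realized by $\mathbb T^2$ with $\Omega=dy+\sqrt2\,dx$ and $h=dx^2$: the fields $\partial_x,\partial_y$ are Leibnizian, and $2=\max\DD(1)$. Finally, the standard structure on $\R\times\R^n$ has the infinitely many symmetries $t^j\partial_{x^1}$.

\smallskip

{\em Proof of 3.} The values $0$ and $\infty$ have just been realized, and Example \ref{ebump} gives the others. By Sussmann's orbit theorem \cite{Su}, a class $O$ is a connected immersed submanifold whose tangent spaces contain $H$. If $O$ is open, it is a spatially transitive spacetime, and 1 gives the bound $\max\DD(n)=1+\tau_n$. Otherwise $O$ is an integral hypersurface of $H$. Then $\sigma=0$ along $O$, and (\ref{ewa}) holds there. So the fields tangent to $O$ form a subspace of codimension at most one, and they restrict to Killing fields of $O$. The bound is attained in Proposition \ref{pdefect} with $N=S^n$, and by the torus above when $n=1$. $\square$

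\begin{obs}{\rm
(1) The maximum $1+n(n+1)/2$ is attained by a closed clock. Thus the list $0,1,\infty$ given for $d\Omega=0$ in \cite[Table 1]{BS} is a local statement, and the global theorem proved there does need exactness.

(2) For $n\geq2$, $n\neq4$, the second largest element of $\DD(n)$ is $2+n(n-1)/2$. For $n=4$ it is $9$.

(3) Let $n=3$, and assume (S) or (A). The dimension $7$ requires a twistless clock, since (\ref{ebound}) gives at most $5$ otherwise. The Killing algebra of a three-dimensional space form can occur as $\g_0$, but by Proposition \ref{phidden} it always comes with a seventh symmetry.}
\end{obs}

\begin{table}[h]
\centering
\begin{tabular}{|c|c|l|}\hline
$\dim M$ & Exact clock \cite{BS} & Any clock: the finite values $\DD(n)$\\ \hline\hline
2 & $0,1,\infty$ & $0,1,2$\\ \hline
3 & $0,1,\infty$ & $0,\dots,4$\\ \hline
4 & $0,1,\infty$ & $0,\dots,5,\ 7$\\ \hline
5 & $0,1,\infty$ & $0,\dots,9,\ 11$\\ \hline
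6 & $0,1,\infty$ & $0,\dots,12,\ 16$\\ \hline
7 & $0,1,\infty$ & $0,\dots,17,\ 22$\\ \hline
8 & $0,1,\infty$ & $0,\dots,19,\ 21,22,23,\ 29$\\ \hline
\end{tabular}
\caption{Dimensions of the symmetry algebra. The last column refers to analytic or spatially transitive spacetimes.}
\end{table}

\end{document}
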